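\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nand}{\operatorname{NAND}}

\begin{document}

\title{The Stackelberg Kidney Exchange Problem is $\Sigma_2^p$-hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the Stackelberg kidney exchange problem, an agent chooses which of its patient-donor pairs to withhold from a pool that is cleared with cycles of length at most $K$. Smeulders, Blom and Spieksma proved that exact optimization is $\Sigma_2^p$-complete for fixed $K\ge3$. We show that it is $\Sigma_2^p$-hard even to tell whether the agent can secure transplants for all of its $n$ pairs, or for at most $n^{\varepsilon}$ of them. This holds for every tie-breaking rule, and on planar graphs of maximum degree three. The degree bound is optimal. So is the exponent, since a factor $\varepsilon n$ is achievable with an NP oracle, and for any fixed target number of transplants the problem is $\Theta_2^p$-complete. For unbounded cycle length we prove NP-completeness, with the same inapproximability factor. Finally, deciding whether the two-player kidney exchange game has a pure Nash equilibrium is $\Sigma_3^p$-complete for fixed $K\geq 3$.
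\end{abstract}

\section{Introduction}

A kidney exchange programme helps patients whose willing donor is incompatible with them. It arranges such patient-donor \emph{pairs} in cycles, in which each donor gives a kidney to the next patient. Larger pools allow more cycles, so hospitals and countries (\emph{agents}) have reason to merge their pools. A single agent can lose from this, however. In an example of \citet{AR}, two pairs of one agent can exchange with each other, but the merged pool prefers a cycle of length three that uses only one of them. That agent does better by withholding both.

\citet{SBS} asked how hard it is to decide what to withhold, and called this the Stackelberg kidney exchange problem. They proved that it is $\Sigma_2^p$-complete for every fixed maximum cycle length $K\ge3$, and polynomially solvable for $K=2$. Their reduction separates instances where all of the agent's pairs can be served from instances where all but one can. It also assumes that the pool breaks ties against the agent. This leaves room for an efficient strategy that is nearly optimal, or that exploits a known tie-breaking rule.

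Several neighbouring problems have been studied. \citet{CLPV} and \citet{CL} let the agents move simultaneously, and show that for $K=2$ a pure Nash equilibrium exists and can be found in polynomial time. \citet{CLP} compute equilibria for $K=3$ experimentally. \citet{BSS} let agents reject a proposed solution and obtain another $\Sigma_2^p$-complete problem, whose parameterized complexity is studied by \citet{JLV}. Outside kidney exchange, \citet{HW} prove inapproximability for bilevel shortest paths, and \citet{GOW} give a general framework for the complexity of bilevel problems. To our knowledge, the theorem of \citet{SBS} is still the strongest hardness result for the withholding problem.

In this paper, we determine how well that problem can be approximated. For an agent with $n$ pairs, a factor $n^{1-\varepsilon}$ is $\Sigma_2^p$-hard to achieve, under any tie-breaking rule and on planar graphs of degree three (Section~\ref{sec:result}). One might hope to prove the same for the gap ``all or nothing''. We show that this is impossible unless the polynomial hierarchy collapses, and we give a matching algorithm (Section~\ref{sec:small}). We then settle the case of unbounded cycle length (Section~\ref{sec:inf}) and the existence of pure equilibria (Section~\ref{sec:keg}).

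Our main tool makes the pool evaluate an arbitrary circuit. It combines three known ideas: the crossover made of exclusive-or gates \citep{McC}, quadratic penalties for logical gates \citep{Ros}, and the hardness of planar spin systems in a field \citep{Bar}.

\section{The problem}\label{sec:problem}

Let $G=(V,A)$ be a simple directed graph whose nodes are partitioned into the \emph{leader's} nodes $L$ and the \emph{follower's} nodes $F$. Let $K\in\{2,3,\dots\}\cup\{\infty\}$. A \emph{packing} is a set of node-disjoint directed cycles of length at most $K$. Its \emph{size} is the number of nodes it covers. We write $w(G)$ for the maximum size, and $w^L(G)$ for the least number of nodes of $L$ covered by a maximum packing.

A \emph{strategy} is a set $S\subseteq L$ of withheld nodes. The leader packs $G[S]$, and the follower chooses a maximum packing of $G-S$. Put
\[
\val(S)=w(G[S])+w^L(G-S),\qquad \OPT=\max_{S\subseteq L}\val(S).
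\]

\begin{definition}[Stackelberg KEP, \citealp{SBS}]

\noindent{\bf Given:} A graph $G=(L\cup F,A)$ and an integer $k$.

\noindent{\bf Question:} Is $\OPT\ge k$?
\end{definition}

We define $\val^+(S)$ and $\OPT^+$ in the same way, using the maximum packing that covers the most nodes of $L$. Under any tie-breaking rule, deterministic or random, the payoff of $S$ lies between $\val(S)$ and $\val^+(S)$. An algorithm \emph{approximates within a factor $\rho$} if it returns a number between $\OPT/\rho$ and $\OPT$.

We call $G$ \emph{sparse} if it is planar, every node has at most three neighbours, and all in-degrees and out-degrees are at most two. Lowering either degree bound makes the problem polynomial. If all in-degrees, or all out-degrees, are at most one, then distinct cycles are disjoint and $S=\emptyset$ is optimal. If every node has at most two neighbours, then each component is a path or a cycle, and components can be treated separately. A component that is spanned by a feasible cycle should be contributed in full. Every other component has only feasible cycles of length two, so the algorithm for $K=2$ applies.

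The \emph{kidney exchange game} (KEG) of \citet{CLPV} is a simultaneous relative of this problem. The nodes are divided among players, and each player chooses a packing of its own nodes. An independent agent then chooses, by a fixed deterministic rule, a maximum packing of the remaining nodes among those that use no cycle internal to one player. A player's utility is the number of its covered nodes.

\section{The result}\label{sec:result}

We reduce from the following $\Sigma_2^p$-complete problem \citep{Sto}.

\begin{definition}[Adversarial Circuit-SAT]

\noindent{\bf Given:} A Boolean circuit $\varphi(x,y)$ with $x=(x_1,\dots,x_n)$.

\noindent{\bf Question:} Is there an $x$ such that $\varphi(x,y)=0$ for all $y$?
\end{definition}

\begin{theorem}\label{thm:main}
Fix a finite $K\ge3$ and $\varepsilon>0$. Among sparse instances with $|L|\ge|V|/8$, it is $\Sigma_2^p$-hard to distinguish
\[
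\text{(yes)}\quad \OPT=|L| \qquad\text{from}\qquad \text{(no)}\quad \OPT^+\le|L|^{\varepsilon}.
\]
This remains true if $\val^+(\emptyset)\le|L|^\varepsilon$ in both cases, and $\val(\emptyset)=\OPT^+$ in the second.
\end{theorem}

Thus, for every tie-breaking rule, it is $\Sigma_2^p$-hard to approximate the leader's optimum within a factor $|L|^{1-\varepsilon}$ or $|V|^{1-\varepsilon}$, or within an additive error $|V|/20$. It is also $\Sigma_2^p$-hard to decide whether any strategy beats full participation. The rest of this section proves the theorem.

An \emph{attachment} is a directed graph $B$ with a root $c$ that has at most one neighbour. Let $\kappa_B(0)$ and $\kappa_B(1)$ be the numbers of nodes left uncovered by a maximum packing of $B$ and of $B-c$, respectively. The \emph{bias} of $B$ is
\[
h(B)=\kappa_B(1)-\kappa_B(0)=w(B)-w(B-c)-1 .
\]
Any cycle through $c$ has length two, so $h(B)\in\{-1,0,1\}$. Deleting nodes other than the root from an attachment leaves an attachment.

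\begin{lemma}\label{lem:sim}
Fix a finite $K\ge3$. Given a circuit with input vector $\xi$ and a list $u_1,\dots,u_s$ of its wires, with $s\ge1$ and repetitions allowed, one can construct in polynomial time a sparse graph $G_0$ with distinct nodes $c_1,\dots,c_s$, each of in-degree and out-degree one, that has the following property.

Let $G$ arise from $G_0$ by identifying each $c_i$ with the root of an arbitrary attachment $B_i$. For every maximum packing $P$ of $G$ there is an input $\xi$ minimizing
\[
\Phi(\xi)=\sum_{i=1}^s h(B_i)\,u_i(\xi)
\]
such that, for each $i$, the cycles of $P$ inside $B_i$ form a maximum packing of $B_i$ if $u_i(\xi)=0$, and of $B_i-c_i$ if $u_i(\xi)=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a planar system of equations.}
Write the circuit as a system of equations $t=\nand(a,b)$, where $t\notin\{a,b\}$ and $a=b$ is allowed. We may assume that every variable occurs in an equation. We make the incidence graph of variables and equations planar.

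The equations
\[
t_1=\nand(a,b),\ \ t_2=\nand(a,t_1),\ \ t_3=\nand(b,t_1),\ \ t=\nand(t_2,t_3)
\]
express $t=a\oplus b$. They can be drawn without crossings inside the pentagon $a,b,t_3,t,t_2$. Now place $a,b,a',b'$ in this order on the boundary of a disc, and $t$ at its centre. In three of the four sectors, draw the systems for $t=a\oplus b$, $a'=t\oplus b$ and $b'=t\oplus a$. Together they force $a'=a$ and $b'=b$.

Draw the incidence graph with straight edges in general position, and put such a disc on every crossing. Along each edge, identify the variable with the unprimed terminal of the first disc, and the primed terminal of each disc with the unprimed terminal of the next. Let the equation at the end of the edge use the last copy. The new system is planar, and its solutions correspond bijectively to the inputs $\xi$.

\smallskip\noindent\emph{Step 2: a cost function.}
With each equation associate the following sum of nine unit terms, where brackets denote indicators:
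\[
[a=b]+2[a=t]+2[b=t]+(1-a)+(1-b)+2(1-t).
\]
It equals $3$ if $t=\nand(a,b)$, and is at least $5$ otherwise. If $a$ and $b$ are the same variable, we drop the constant first term. Take $2s$ copies of every unit term, and add $\sum_i\kappa_{B_i}(u_i)$ to their total. A violated equation costs at least $4s$ extra, while the added sum varies by at most $s$. Hence the minimizers of the total are exactly the solutions whose input minimizes $\Phi$.

Let $\Gamma$ be the multigraph on the variables with an edge for each copy of a binary term. It is planar, because each equation has at most three variables. Add a half-edge at $a$ for each copy of a term $1-a$, and a half-edge at $u_i$ for each $i$.

\smallskip\noindent\emph{Step 3: degree three.}
Replace each vertex of $\Gamma$, of degree $d$ counting half-edges, by a \emph{cluster}. It has $d$ concentric rings, of which ring $j$ is the cycle $a_{j,1},b_{j,1},\dots,a_{j,2d},b_{j,2d}$. Join $b_{j,i}$ to $a_{j+1,i}$ for all $j<d$ and $i\le 2d$. For $i\le d$, join $b_{d,2i-1}$ to $b_{d,2i}$, and join a new \emph{port} $\pi_i$ to $a_{1,2i-1}$ and $a_{1,2i}$. The ports receive the old edges and half-edges in their cyclic order. The result $\Gamma'$ is planar and cubic.

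Assign \emph{spins} $\sigma\in\{0,1\}$ to the vertices of $\Gamma'$. The old edges and half-edges keep their costs, now evaluated at the ports. An edge inside a cluster costs one if its ends differ. We claim that every assignment of minimum cost is constant on each cluster.

Suppose that a cluster is not constant, and let $X\ge1$ of its edges have different ends. We find a value $\gamma$ from which fewer than $X$ ports differ.
\begin{enumerate}
\item[Case 1:] No ring is constant. Then $X\ge2d>d$, and either value will do.
\item[Case 2:] Some ring is constant, with value $\gamma$. The $2d$ paths
\[
\pi_{\lceil i/2\rceil},a_{1,i},b_{1,i},a_{2,i},\dots,b_{d,i}
\]
are edge-disjoint and meet this ring. If $j$ ports differ from $\gamma$, then $X\ge\max\{2j,1\}>j$.
\end{enumerate}
Setting the whole cluster to $\gamma$ saves $X$ and costs at most one for each changed port. This proves the claim.

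\smallskip\noindent\emph{Step 4: the graph.}
Replace each vertex of $\Gamma'$ by a directed triangle, with one corner for each incident edge or half-edge. Replace each edge by a \emph{strand}, that is, a path of 2-cycles between the two corners. Counting its ends, a strand has $2K$ nodes if its edge lies in a cluster, and $2K+1$ nodes otherwise. The corner of a term $1-a$ is left bare. The corner of the half-edge for $u_i$ is $c_i$. This is $G_0$, and it is sparse.

The feasible cycles of $G$ are the triangles, the 2-cycles of strands, and cycles inside attachments, since any other cycle traverses a whole strand. Given a packing, let a vertex of $\Gamma'$ have spin $1$ if its triangle is used. The strands, bare corners and attachments partition the nodes of $G$. Once the spins are fixed, these parts are packed independently.

At best, a strand with $m$ nodes and end spins $\sigma,\sigma'$ leaves $(m-\sigma-\sigma')\bmod 2$ nodes uncovered. A bare corner leaves $1-\sigma$, and $B_i$ leaves $\kappa_{B_i}(\sigma)$. These are exactly the costs of Step 3. A maximum packing therefore has spins of minimum cost and is optimal on each part. Steps 2 and 3 now give the lemma. \qed
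\end{proof}

We use three attachments. Each is sparse, so $G$ is sparse as well. In the Stackelberg game, all nodes of $G_0$ belong to the follower. We can therefore apply Lemma~\ref{lem:sim} to $G-S$ for every strategy $S$.

\begin{itemize}
\item A \emph{flag} consists of its root alone. Its bias is $-1$.

\item A \emph{switch} is a path of 2-cycles $c\rightleftarrows p\rightleftarrows q\rightleftarrows r$, in which the leader owns $p$ and $q$. It is \emph{set to $0$} if neither is withheld, and then has bias $+1$. It is \emph{set to $1$} if both are withheld, and then has bias $-1$. In either case it contributes to $\Phi$, up to a constant, one unit if its wire differs from its setting. If wire and setting agree, then $p$ and $q$ are covered, by the follower or by the leader.

\item A \emph{prize tree} is built from a rooted binary tree with $N$ leaves and $2N-1$ vertices. Each vertex becomes a directed triangle, and each edge becomes a 2-cycle between corners, with no corner used twice. A spare corner of the top triangle forms a 2-cycle with the root $c$. Each leaf triangle has two corners left. One is a \emph{prize}, owned by the leader. The other forms a 2-cycle with a new node, a \emph{counterprize}.
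\end{itemize}

A prize tree has $7N-2$ nodes. Count its uncovered nodes as in Step 4. A leaf loses its prize if its spin is $0$, and its counterprize if its spin is $1$. Each tree edge with different end spins loses one more node, and so does the link to $c$ if the top spin differs from the wire. Hence $\kappa(0)=\kappa(1)=N$, the bias is $0$, and all spins equal the value of the wire. So \emph{exactly the counterprizes are uncovered if the wire is $1$, and exactly the prizes are uncovered if it is $0$.}

\medskip
Now let $\varphi$ be an instance of Adversarial Circuit-SAT. We may assume that $\varphi(0,y)=1$ for all $y$: otherwise add a variable $x_0$ to $x$ and use $\varphi\vee\neg x_0$. Attach two switches to each input $x_j$, a flag to the wire $\varphi$, and a prize tree with $N$ leaves to the wire $\neg\varphi$. Then $|L|=4n+N$. Choose $N$ of polynomial size, at least $(4n)^{1/\varepsilon}$ and at least the number of nodes outside the prize tree. Then $4n\le|L|^\varepsilon$ and $|V|\le8|L|$.

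\medskip\noindent$\Rightarrow$
Suppose that $\varphi(x^*,y)=0$ for all $y$. Set both switches on $x_j$ to $x_j^*$, and contribute all prizes. Up to a constant,
\[
\Phi(x,y)=2\,|\{j: x_j\ne x_j^*\}|-\varphi(x,y).
\]
This is $0$ if $x=x^*$, and at least $1$ otherwise. So every minimizer has $x=x^*$ and $\neg\varphi=1$. By Lemma~\ref{lem:sim}, all nodes of $L$ are covered, whichever maximum packing the follower chooses. Hence $\OPT=|L|$.

\medskip\noindent$\Leftarrow$
Suppose that for every $x$ there is a $y$ with $\varphi(x,y)=1$. Let $S$ be any strategy, and let $S'$ be $S$ without its prizes. In $G-S'$ we have $\Phi(x,y)=\lambda(x)-\varphi(x,y)$ for some function $\lambda$, so every minimizer has $\varphi=1$. Hence no maximum packing of $G-S'$ covers a prize. It follows that $G-S$ has the same maximum packings as $G-S'$. No prize lies on a cycle of $G[L]$, so $\val^+(S)\le4n$.

\medskip
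Finally, $S=\emptyset$ sets all switches to $0$. In both cases every minimizer then has $x=0$ and $\varphi=1$, so $\val(\emptyset)=\val^+(\emptyset)=4n$. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:var}
The gap survives two common changes of the rules. First, the leader may be allowed to pack its uncovered nodes afterwards, as in \citet{AR}. This gains it no prize. Second, we may impose the rules of KEG. Our strategy withholds only whole 2-cycles. Moreover, the follower can always replace a cycle $\{p,q\}$ by $\{q,r\}$. A maximum packing among those without internal cycles is thus a maximum packing, and Lemma~\ref{lem:sim} applies to it.
\end{remark}

\section{The Stackelberg KEP game with small $k$}\label{sec:small}

We now show that Theorem~\ref{thm:main} is tight. Recall that $\Theta_2^p$ is the class of problems solvable in polynomial time with $O(\log n)$ queries to an NP oracle.

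\begin{theorem}\label{thm:small}
Fix a finite $K\ge3$.
\begin{enumerate}
\item[(a)] Stackelberg KEP can be solved in time $|V|^{O(k)}$ with $O(k\log|V|)$ NP queries. In the same time, with further queries, one can find a strategy $S$ with $\val(S)\ge\min\{k,\OPT\}$.
\item[(b)] For each fixed $k\ge1$, the problem is $\Theta_2^p$-complete. It is $\Theta_2^p$-hard to distinguish $\OPT=|L|=k$ from $\OPT^+=0$, even on sparse instances.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $U\subseteq L$, let $f(U)=w(G[F\cup U])$. We have $w^L(G-S)\ge j$ if and only if $f(U)<w(G-S)$ for all $U\subseteq L\setminus S$ with $|U|<j$. Hence $\OPT\ge k$ if and only if there are a strategy $S$, a packing of some size $a$ in $G[S]$, and a packing of some size $b$ in $G-S$, such that
\begin{equation}\label{eq:cert}
f(U)<b\qquad\text{for all }U\subseteq L\setminus S\text{ with }|U|<k-a .
\end{equation}
Indeed, \eqref{eq:cert} gives $\val(S)\ge a+(k-a)$. For the converse, take both packings to be maximum.

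We now use the census technique of \citet{Hem}. Compute $T=\sum_{|U|<k}f(U)$ by binary search, with $O(k\log|V|)$ queries. One more query asks for a packing in each $G[F\cup U]$ with $|U|<k$, of total size $T$, together with $S$ and two packings satisfying \eqref{eq:cert}. The total forces each packing in $G[F\cup U]$ to have size $f(U)$, so \eqref{eq:cert} can be verified. To find a strategy, determine $\min\{k,\OPT\}$ and then fix $S$ node by node.

(b) Membership follows from (a). Deciding whether the clique number of a graph $H$ is odd is $\Theta_2^p$-complete \citep{Wag87,Wag90}. Take a circuit whose input is a vertex set $Y$ of $H$. For each vertex $v$, it has a wire $e_v$ that equals $1$ exactly if $Y$ is a clique containing $v$. Attach a flag to each $e_v$, and a prize tree with $k$ leaves to $\bigoplus_v e_v$. The minimizers of $\Phi=-\sum_ve_v$ are the maximum cliques.

If the clique number is odd, then $\val(\emptyset)=k=|L|$. Otherwise no maximum packing covers a prize, and withholding prizes does not change this. \qed
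\end{proof}

Taking $k=\lceil1/\varepsilon\rceil$ in (a) gives the factor $\max\{1,\varepsilon|L|\}$ in polynomial time with an NP oracle. By Theorem~\ref{thm:main}, the factor $|L|^{1-\varepsilon}$ would imply $\Sigma_2^p=\mathrm{P}^{\mathrm{NP}}$. Also, the bound $|L|^\varepsilon$ in that theorem cannot be replaced by a constant unless $\Sigma_2^p=\Theta_2^p$. Without an oracle, (b) excludes every finite factor unless $\mathrm{P}=\mathrm{NP}$.

The next theorem addresses the range between $|L|^{1-\varepsilon}$ and $\varepsilon|L|$. It says that any factor $o(|L|)$ would give a subexponential algorithm for the leader's side of Adversarial Circuit-SAT. Its proof is in the appendix.

\begin{theorem}\label{thm:eth}
Fix a finite $K\ge3$. Suppose that a polynomial-time algorithm with an NP oracle approximates $\OPT$ on sparse instances within a factor $o(|L|)$. Then, for every $\delta>0$, Adversarial Circuit-SAT can be solved in time $2^{\delta n}|\varphi|^{O(1)}$ with an NP oracle.
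\end{theorem}

\section{The Stackelberg KEP game with $K=\infty$}\label{sec:inf}

Without a bound on the cycle length, the follower solves an assignment problem, just as it solves a matching problem for $K=2$. Nevertheless, the leader's problem is hard.

\begin{theorem}\label{thm:inf}
For $K=\infty$, Stackelberg KEP is NP-complete. For every $\varepsilon>0$, it is NP-hard to distinguish $\OPT=|L|$ from $\OPT^+\le|V|^\varepsilon$ among sparse instances with $|L|\ge|V|^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
We can compute $\val(S)$ by weighted assignment, giving weight $|V|+1$ to a covered follower node and $|V|$ to a covered leader node. So the problem is in NP.

It is NP-complete to decide whether a planar graph $H$ on $n$ vertices has an independent set of size $t$, where $1\le t\le n$ \citep{GJS}. We may assume that $H$ is connected: joining a new vertex to a new leaf and to one vertex of each component raises the independence number by one.

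Embed $H$ in the plane, and let the closed curve $C$ bound a thin neighbourhood of a spanning tree. Each non-tree edge crosses $C$ twice, once near each end. Place a \emph{station} at each crossing, and one on $C$ next to each vertex of $H$. Number the stations $1,\dots,\ell$ along $C$.

Station $j$ consists of nodes $a_j,b_j$ and two directed paths from $a_j$ to $b_j$, the inner branch $I_j$ and the outer branch $O_j$. At the station of a vertex $v$, we write $I_v$ for the inner branch and stretch it around $v$, so that it meets all edges at $v$. The pieces of the edges of $H$ now join pairs of branches, which we call \emph{conflicts}:
\begin{itemize}
\item a tree edge $uv$ gives the conflict $\{I_u,I_v\}$;
\item a non-tree edge $uv$, with station $i$ near $u$ and station $j$ near $v$, gives the conflicts $\{I_u,I_i\}$, $\{O_i,O_j\}$ and $\{I_j,I_v\}$.
\end{itemize}
A branch has one \emph{terminal} node for each of its conflicts. Between any two consecutive nodes among $a_j$, the terminals and $b_j$, the branch has a \emph{lock}. This consists of two consecutive leader nodes $p,q$, with the reverse arc $(q,p)$ added.

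Add the arcs $(b_j,a_{j+1})$ for $j<\ell$, two nodes $o,o'$, and the arcs $(b_\ell,o)$, $(o,o')$, $(o',o)$ and $(o',a_1)$. For each conflict add a \emph{chord}, an arc from its terminal at the later station to its terminal at the earlier one. Let $m$ be the number of nodes so far. Now subdivide
\begin{itemize}
\item the arc $(b_\ell,o)$ by $N$ leader nodes, called \emph{prizes};
\item the first arc of each $I_v$ by $2m$ nodes;
\item the arc $(o',o)$ by $N+(2t-1)m$ nodes, which yields the \emph{rival} cycle;
\item each chord by $N+(2n+1)m$ nodes.
\end{itemize}
The leader owns only the locks and the prizes. The graph is sparse, and $|V|\le N\cdot n^{O(1)}$. A sufficiently large polynomial $N$ gives $m\le|V|^\varepsilon$ and $|L|\ge|V|^{1-\varepsilon}$.

Call a cycle through a prize a \emph{tour}. A tour contains all prizes, and it uses every arc $(b_j,a_{j+1})$, since no other arcs lead forward between stations. It uses no chord, as it would then need one of these arcs twice. So it chooses one branch at each station. A cycle disjoint from a tour cannot move forward between stations, and is therefore a lock. Consequently, if a packing contains a tour that chooses $I_v$ for exactly $j$ vertices $v$, then its size lies in
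\begin{equation}\label{eq:tour}
(N+2jm,\ N+(2j+1)m].
\end{equation}

\noindent$\Rightarrow$
Let $J$ be an independent set of size $t$. At the station of $v$, choose $I_v$ if and only if $v\in J$. Each non-tree edge $uv$ has an end outside $J$, say $v$. Choose $O_i$ and $I_j$ at its two stations. No conflict has both branches chosen.

Withhold all locks on unchosen branches; the leader covers these itself. The terminals on those branches now lie on no cycle, and hence neither does any chord. The only remaining cycles are one tour, the rival, and the locks on the tour. A packing without the tour has size at most $N+2tm$. By \eqref{eq:tour}, the follower chooses the tour, so $\OPT=|L|$.

\medskip\noindent$\Leftarrow$
Suppose that, for some $S$, a maximum packing of $G-S$ covers a prize. It then contains a tour. If this tour chose both branches of a conflict, then the chord and part of the tour would form a cycle with more than $N+(2n+1)m$ nodes, contradicting \eqref{eq:tour}.

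Hence the set $J$ of vertices $v$ with $I_v$ chosen is independent. This is immediate for tree edges. If both ends of a non-tree edge were in $J$, the tour would have to choose both $O_i$ and $O_j$. The rival is always available and has more than $N+(2t-1)m$ nodes, so \eqref{eq:tour} gives $|J|\ge t$.

Thus, if $H$ has no independent set of size $t$, the follower never covers a prize. No prize lies on a cycle of $G[L]$ either, so $\OPT^+\le m$. \qed
\end{proof}

\section{The kidney exchange game with two players}\label{sec:keg}

For $K=2$, KEG always has a pure Nash equilibrium \citep{CLPV,CL}. For longer cycles, Lemma~\ref{lem:sim} places the existence question one level above the leader's problem.

\begin{theorem}\label{thm:keg}
Fix a finite $K\ge3$ and any rule for the independent agent. It is $\Sigma_3^p$-hard to decide whether a two-player KEG on a sparse graph has a pure Nash equilibrium. The problem is $\Sigma_3^p$-complete if the rule is computable in polynomial time with an NP oracle.
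\end{theorem}

The proof is in the appendix. It makes the players play matching pennies whenever a formula fails, a familiar device for succinctly represented games \citep{SV}.

\section{Conclusion}

For $3\le K<\infty$, the hardness of withholding does not come from the last transplant, from adversarial tie-breaking, or from dense compatibilities. With an NP oracle, the factor $\varepsilon|L|$ is achievable, and the factor $|L|^{1-\varepsilon}$ is not, unless the polynomial hierarchy collapses. Together with the known algorithm for $K=2$, our results classify the problem for every cycle length and every bound $\Delta$ on the number of neighbours. It is polynomial if $K=2$ or $\Delta\le2$. Otherwise it is NP-complete for $K=\infty$, and $\Sigma_2^p$-complete for finite $K$.

These are worst-case statements, and they do not show that withholding is hard in clinical pools. We also leave open whether the problem is polynomial for $K=\infty$ and every fixed $k$.

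\section*{Appendix - Additional Proofs}

\subsection*{Proof of Theorem~\ref{thm:eth}}

Fix an integer $m$, and split $x$ into $m$ blocks of nearly equal length. For each block $j$ and each of its possible values $\beta$, add a wire $e_{j\beta}$ that equals $1$ exactly if block $j$ has value $\beta$. Attach two prize trees with one leaf to each such wire. Let $N$ be the number of these \emph{small} trees. Attach a flag to $\varphi$, and a \emph{large} prize tree with $N$ leaves to $\neg\varphi$. The leader owns the $2N$ prizes, and $G[L]$ has no cycle. The instance has size $2^{O(n/m)}|\varphi|^{O(1)}$, with constants in the exponents that do not depend on $m$.

If its prize is withheld, a small tree has just two cycles. They are disjoint 2-cycles that cover it, and one of them contains the root. Its bias is then $+1$.

Suppose that $\varphi(x^*,y)=0$ for all $y$. Withhold the prizes on all wires $e_{j\beta}$ that equal $0$ at $x^*$. Then $\Phi$ is twice the number of blocks in which $x$ and $x^*$ differ, minus $\varphi(x,y)$. Every minimizer has $x=x^*$ and $\varphi=0$, so $\OPT\ge N$.

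Suppose instead that no such $x^*$ exists. As in the proof of Theorem~\ref{thm:main}, no prize of the large tree is ever covered, and withholding those prizes does not change the maximum packings. Exactly $m$ of the wires $e_{j\beta}$ equal $1$ at any input. So at most $2m$ prizes of small trees are covered, and $\OPT\le2m$.

The ratio between the two cases is $|L|/(4m)$, and $|L|\ge2^{n/m}$. For large $n$, a factor $o(|L|)$ therefore tells them apart. Choosing $m$ large enough gives the running time $2^{\delta n}|\varphi|^{O(1)}$. \qed

\subsection*{Proof of Theorem~\ref{thm:keg}}

If the rule is computable in polynomial time with an NP oracle, then so are the utilities. Asking for a profile from which no deviation is profitable is then a question in $\Sigma_3^p$. For hardness, we reduce from the $\Sigma_3^p$-complete question whether $\exists x\,\forall x'\,\exists y:\varphi(x,x',y)=1$ \citep{Sto}.

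\medskip\noindent\emph{The circuit.}
Player 1 is responsible for $x$ and an extra bit $e$, and player 2 for $x'$ and an extra bit $e'$. The circuit has the inputs $y$, and a \emph{block} of five inputs for each bit of $x,e,x',e'$. A block is \emph{legible} if at least four of its inputs agree, and its bit is then their common value.

The wire $\psi$ equals $1$ exactly if all blocks are legible and $\varphi(x,x',y)=1$. The wire $z$ is defined as follows:
\begin{itemize}
\item if player 1 has an illegible block, then $z=0$;
\item otherwise, if player 2 has an illegible block, then $z=1$;
\item otherwise, $z=\psi\vee[e=e']$.
\end{itemize}
Attach a switch to each input of each block, a flag to $\psi$, and a prize tree with $N$ leaves to $z$. Choose $N$ larger than the number of nodes outside the prize tree.

\medskip\noindent\emph{Ownership.}
We now divide all nodes between the two players.
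\begin{itemize}
\item In a switch, $p$ and $q$ go to the player responsible for the block, and $c$ and $r$ go to the opponent. The flag goes to player 1.
\item In the prize tree, player 2 owns the counterprizes and, in each triangle, the corner leading towards the root. Player 1 owns the rest.
\item Of the $2s$ copies of each unit term, give $s$ to each player. For a unary term, that player owns the bare corner. For a binary term, that player owns both ends of the odd strand, and ownership alternates along it.
\item Orient the edges of each cluster so that every vertex has an entering and a leaving edge. To do so, orient the rings cyclically, and the two edges at each port in opposite senses. Along each even strand, ownership alternates, starting with player 1 at the tail.
\end{itemize}
The only feasible internal cycles are the 2-cycles $\{p,q\}$ of switches. So a strategy is a setting of the player's switches. By Remark~\ref{rem:var}, Lemma~\ref{lem:sim} applies to the independent agent's packing.

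Outside the attachments, each player has the same number of uncovered nodes in every outcome. Indeed, by the proof of Lemma~\ref{lem:sim}, all clusters are constant and all equations hold. So the even strands are covered, and the terms leave a fixed number of nodes uncovered. Two copies of a term given to different players either both leave no node uncovered, or leave one node of each player uncovered. The fixed number is therefore split equally.

Up to a constant, $\Phi$ is the number of inputs that differ from their switch settings, minus $\psi$. Hence \emph{a minimizer differs from the settings in at most one input, and its $y$ maximizes $\psi$.} Call a strategy \emph{uniform} if it sets the five switches of each block equally. The blocks of a uniform strategy are always legible and carry the intended bits. For an arbitrary strategy, a block is either illegible or carries the majority of its five settings.

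\medskip\noindent$\Rightarrow$
Let $x^*$ be a witness. Let player 1 encode $x^*$ and $e=0$ uniformly. Against every strategy of player 2 we get $z=1$, because either player 2 has an illegible block or $\psi=1$. So the counterprizes remain uncovered whatever player 2 does.

Now let player 2 play any uniform strategy. Every minimizer then agrees with all settings and has $\psi=1$. The only uncovered nodes in attachments are the counterprizes and the nodes $r$ of switches set to $1$. Each such $r$ has been isolated by the opponent of its owner. Neither player can improve, so the profile is an equilibrium.

\medskip\noindent$\Leftarrow$
Suppose that there is no witness, and consider any profile.
\begin{enumerate}
\item[Case 1:] The outcome has $z=0$. Player 1 deviates to a uniform strategy in which $e$ is the majority setting of the block of $e'$. Then $z=1$.
\item[Case 2:] The outcome has $z=1$. Let $x$ and $e$ be the majority settings of the blocks of player 1. Choose $x'$ such that $\varphi(x,x',y)=0$ for all $y$. Player 2 deviates to the uniform encoding of $x'$ and $e'=1-e$. Then $z=0$.
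\end{enumerate}
In both cases the deviating player gains $N$ nodes in the prize tree and loses fewer than $N$ elsewhere. Hence there is no pure equilibrium. \qed

\end{document}
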